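# The stable homotopy category of a fibred site determines the stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jardine proved that locally weakly equivalent presheaves of groupoids have fibred sites with equivalent stable homotopy categories. We turn this into a necessary and sufficient condition, for presheaves of categories on any site and with any nonzero connective coefficient ring. The main step shows that every Grothendieck topos is determined by its stable homotopy category, regarded only as a tensor triangulated category. We also classify the tensor equivalences, and we extend Aoki's Tannaka duality from locales to locally decidable topoi over algebraically closed fields.

## 1. Introduction

### Previous results

Let $C$ be a small site and $A$ a presheaf of small categories on $C$. The *fibred site* $C/A$ is the Grothendieck construction of $A$. A sieve on $(U,a)$ covers if it contains all maps lying over some covering sieve of $U$.

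For a presheaf of groupoids $G$, Jardine [J, Theorem 30] identified the homotopy category of simplicial presheaves on $C/G$ with that of simplicial presheaves over $BG^{op}$. He deduced his homotopy invariance theorem [J, Theorem 41]: a local weak equivalence $G\to H$ induces an equivalence between the stable homotopy categories of $C/G$ and $C/H$.

Hovey [Hov] and Hollander [Hol] proved invariance for categories of sheaves and of quasi-coherent modules. For categories in place of groupoids, Bunge's Morita theorem [Bu] says when the sheaf topoi are equivalent over the base. Local homotopy theory depends only on the topos [J0], so these results give sufficient conditions for a stable equivalence. They do not say how much information survives stabilization.

The strongest result I know in that direction is due to Aoki [Ao, Theorem B]. For a field $k$, the functor $X\mapsto \mathrm{Shv}(X;D(k))$ embeds locales fully faithfully in presentably symmetric monoidal $k$-linear $\infty$-categories. His proof uses the smashing spectrum. By [Ao, Theorem A], this invariant sees only the subterminal objects of a topos, so it cannot distinguish $BG$ from a point. The tensor triangular reconstruction theorems of Balmer [Ba] and Gallauer [Ga] likewise pass through a topological space.

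### New results

"Topos" means Grothendieck 1-topos; we never assume that there are enough points. Throughout, $R$ is a nonzero connective $E_\infty$-ring and $k=\pi_0R$.

Let $\mathcal D(E,R)$ be the $\infty$-category of hypercomplete sheaves of $R$-modules on a topos or site $E$, and let $D(E,R)$ be its homotopy category. Thus $D(C/A,\mathbb S)$ is Jardine's $\mathrm{Ho}(\mathbf{Spt}_\Sigma(C/A))$, and $D(E,\mathbb Z)$ is the derived category of abelian sheaves.

A *tensor functor* between these homotopy categories is a triangulated, coproduct-preserving, strong symmetric monoidal functor. It need not lift to model categories or $\infty$-categories. It is *under* $D(C,R)$ if it commutes with pullback from $C$ up to monoidal isomorphism. It is *$R$-linear* if it commutes in the same sense with the constant sheaf functors from $\mathrm{Ho}(\mathrm{Mod}_R)$.

Let $A^\natural$ be the stack associated to the sectionwise idempotent completion of $A$. For a presheaf of groupoids this is the usual associated stack.

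**Theorem A.** *For presheaves of categories $A,B$ on any small site $C$, the following are equivalent.*

- (a) *The stacks $A^\natural$ and $B^\natural$ are equivalent.*
- (b) *$\mathrm{Sh}(C/A)$ and $\mathrm{Sh}(C/B)$ are equivalent under $\mathrm{Sh}(C)$.*
- (c) *$\mathrm{Ho}(s\mathrm{Pre}(C/A))$ and $\mathrm{Ho}(s\mathrm{Pre}(C/B))$ are equivalent under $\mathrm{Ho}(s\mathrm{Pre}(C))$.*
- (d) *There is a tensor equivalence $D(C/B,R)\simeq D(C/A,R)$ under $D(C,R)$.*

*Moreover, restriction along $f:A\to B$ is an equivalence $D(C/B,R)\to D(C/A,R)$ if and only if $f^\natural$ is an equivalence.*

For groupoids and $R=\mathbb S$, the "if" part of the last sentence is Jardine's theorem. The equivalence (a)⇔(b) is essentially Bunge's, and (b)⇔(c) is formal. The new implication is (d)⇒(a). It rests on a reconstruction theorem that needs no base site.

**Theorem B.** *Let $E,E'$ be topoi and $F:D(E,R)\to D(E',R)$ a tensor equivalence.*

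1. *If $R$ is $\mathbb S$ or $\mathbb Z$, or if $F$ is $R$-linear, then $E\simeq E'$.*
2. *Suppose that $F$ is $R$-linear and that $k$ is $\mathbb Z$ or an algebraically closed field. Then $F$ is t-exact. There is an equivalence $\phi:E\to E'$ together with a monoidal isomorphism $F\cong\phi$ on sheaves of $k$-modules, and this pair is unique up to unique isomorphism.*

On the level of $\infty$-categories we obtain a full classification. Let $\mathrm{Inv}(E,E')$ be the category of inverse image functors $E\to E'$. Let $\mathrm{Fun}^\otimes_R$ denote colimit-preserving $R$-linear symmetric monoidal functors. An object of a topos is *decidable* if its diagonal is complemented, and a topos is *locally decidable* if such objects generate it. Examples are localic topoi, classifying topoi of groups, and étale topoi of schemes.

**Theorem C.** *Let $k$ be $\mathbb Z$ or an algebraically closed field. Assume that $R$ is truncated or that Postnikov towers converge in $\mathcal D(E',R)$. Then*
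$$\mathrm{Inv}(E,E')\longrightarrow \mathrm{Fun}^\otimes_R(\mathcal D(E,R),\mathcal D(E',R))$$
*is fully faithful, and its essential image contains every equivalence. If $R$ is an algebraically closed field, the essential image consists of the t-exact functors. If in addition $E$ is locally decidable, the displayed functor is an equivalence.*

**Corollary D.** *Let $G,H$ be presheaves of groupoids on $C$, and assume the hypotheses of Theorem C for $E'=\mathrm{Sh}(C/G)$; for instance, take $R=\mathbb Z$. Then the space of $\mathcal D(C,R)$-algebra equivalences $\mathcal D(C/H,R)\to\mathcal D(C/G,R)$ is the groupoid of equivalences of stacks $G^\natural\to H^\natural$.*

### Method

The key observation is that the tensor triangulated structure detects the maps that vanish on homology sheaves (Lemma 4.1). It therefore detects which coalgebras have the homology of a sheaf of sets.

Recovering sets as grouplike elements is classical; see [Go], [Ra] and [BB] for homotopical versions. The telescope in Lemma 4.1 adapts a standard device of nilpotence theory [HS]. Proposition 7.1 is a sheaf-theoretic analogue of the rigidity of étale algebras [HA] and of formally étale coalgebras [Ri].

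## 2. Standard facts

Let $\hat E$ be the hypercomplete $\infty$-topos presented by simplicial presheaves on any site for $E$ ([J0], [HTT, §6.5.2]). Then $\mathcal D(E,R)=\hat E\otimes\mathrm{Mod}_R$. An inverse image functor $\phi$ induces a t-exact symmetric monoidal functor $\phi_R$. We use the following facts.

- The homotopy sheaves $\pi_n$ are jointly conservative and commute with coproducts and filtered colimits. They define a t-structure whose heart is the category of sheaves of $k$-modules. Connective objects are closed under $\otimes$, and $\pi_0$ is monoidal on them.
- The functor $P\mapsto R[P]=R\otimes\Sigma^\infty_+P$ on $E$ preserves coproducts and takes products to tensor products. In particular $R[P]$ is a cocommutative coalgebra. The sheaf $\pi_nM$ is associated to $P\mapsto[\Sigma^nR[P],M]$.
- As $P$ runs through a generating set of $E$, the objects $R[P]$ generate $D(E,R)$ as a localizing subcategory. They generate the connective part under colimits and extensions.
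- Tensor products and free modules are obtained by sheafifying the sectionwise constructions. So natural exact sequences of free modules on sets, and the Künneth formula over a field, pass to every topos.

## 3. Coalgebras in a topos

Coalgebras are coassociative, counital and cocommutative, with Koszul signs in the $\mathbb Z$-graded case. For a coalgebra $K$ in sheaves of modules, let $\mathrm{Gr}\,K$ be the sheaf of degree zero sections $g$ with $\Delta g=g\otimes g$ and $\epsilon g=1$.

For a coalgebra $K$ in any additive symmetric monoidal category with symmetry $\tau$, consider the co-Hochschild differential
$$\partial=\Delta\otimes1-1\otimes\Delta+(1\otimes\tau)(\Delta\otimes1):K^{\otimes2}\to K^{\otimes3}.$$

We need a transfer principle. A geometric theory with countably many symbols and axioms, using only countable disjunctions, has a classifying topos with enough points [MR, Theorem 6.2.4]. Hence a geometric sequent valid for its models in sets is valid for its models in every topos. Tensor products, free modules, countable sums and finite limits are definable by such axioms.

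**Lemma 3.1.** *The following hold in every topos.*

- (a) *If $\Lambda$ is an integral domain, then $P\cong\mathrm{Gr}\,\Lambda[P]$. Hence coalgebra maps $\Lambda[Q]\to\Lambda[P]$ correspond to maps $Q\to P$, and $\Lambda[-]$ reflects isomorphisms and epimorphisms.*
- (b) *Let $K$ be a graded coalgebra over an algebraically closed field $\kappa$. Then $\partial$ is a monomorphism if and only if $\kappa[\mathrm{Gr}\,K]\to K$ is an isomorphism.*
- (c) *Let $K$ be a torsion-free coalgebra over $\mathbb Z$, and let $\overline{\mathbb Z}$ be the ring of algebraic integers. Then $\mathrm{Gr}(\overline{\mathbb Q}\otimes K)\subset\overline{\mathbb Z}\otimes K$.*

*Proof.* (a) In sets, the coefficients of a grouplike element are orthogonal idempotents with sum $1$. This proves the first assertion for sets, and we sheafify. The consequences follow; for epimorphisms, apply reflection of isomorphisms to the inclusion of the image.

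The hypotheses and conclusions of (b) and (c) are countable and geometric, provided that in (b) we treat the field as a sort of the theory. So it suffices to work in sets.

(b) On $\kappa[P]$ we have $\partial(x,y)=(x,x,y)-(x,y,y)+(x,y,x)$. This has the left inverse
$$\rho(x,y,z)=\delta_{x,y}\,(x,z).\tag{1}$$

Conversely, suppose that $\partial$ is injective. Let $g$ be grouplike and let $v$ be homogeneous with $\Delta v=g\otimes v+v\otimes g$. Then $\partial(g\otimes v)=0$, so $v=0$.

By the fundamental theorem of coalgebras, $K$ is the filtered union of its finite-dimensional graded subcoalgebras $K'$. The dual of $K'$ is a finite-dimensional graded-commutative algebra, whose homogeneous elements of nonzero degree are nilpotent. It is therefore a product of local algebras, each with residue field $\kappa$ and a nilpotent homogeneous maximal ideal $\mathfrak m$. A nonzero homogeneous functional on $\mathfrak m/\mathfrak m^2$ would be a nonzero element $v$ as above. So $\mathfrak m=\mathfrak m^2$, and hence $\mathfrak m=0$. Thus $K$ is spanned by its grouplike elements, and these are always linearly independent.

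(c) A grouplike element $g$ lies in $L\otimes K$ for some number field $L$. Let $O$ be its ring of integers, and put $K_O=O\otimes K$ and
$$\mathfrak a=\{c\in L: cg\in K_O\}\ne0.$$
Applying the counit shows that $\mathfrak a$ is an ideal of $O$. The module $K_O/\mathfrak ag$ is torsion-free, hence flat. So $\mathfrak a^2(g\otimes g)$ is saturated in $K_O\otimes_OK_O$. Since $\Delta(cg)=c\,g\otimes g$, we get $\mathfrak a\subset\mathfrak a^2$. Therefore $\mathfrak a=O$. ∎

## 4. Reconstructing the topos

Choose a homomorphism from $k$ to an algebraically closed field $\kappa$. The constant sheaf $\underline\kappa$ is a commutative monoid in $D(E,R)$. Put
$$h(M)=\pi_*(\underline\kappa\otimes M).$$
This is a coproduct-preserving homological functor to graded sheaves of $\kappa$-vector spaces. It is symmetric monoidal by the Künneth formula, and $h(R[P])=\kappa[P]$. Call a map $f$ a *ghost* if $h(f)=0$.

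**Lemma 4.1.** *A map $f:M\to N$ is a ghost if and only if the following holds: whenever each map of a sequence $T_0\to T_1\to\cdots$ factors through a map of the form $f\otimes \mathrm{id}_W$, we have $\underline\kappa\otimes\operatorname{hocolim}T_n=0$.*

*Proof.* If $f$ is a ghost, so is every map of such a sequence. Then $h(\operatorname{hocolim}T_n)=\operatorname{colim}h(T_n)=0$.

Conversely, suppose that $h_d(f)\neq0$. Put $L=\Sigma^{-d}\underline\kappa\otimes N$. There are $P\in E$ and a map $R[P]\to\Sigma^{-d}\underline\kappa\otimes M$ whose composite $b:R[P]\to L$ with $1\otimes f$ defines a nonzero section of $\pi_0L$ over $P$. Let $\beta\in h_0(L)(P)$ be the section given by $h(b)$. The multiplication $\underline\kappa\otimes L\to L$ takes $\beta$ to the section defined by $b$. So $\beta\neq0$.

Put $T_n=R[P]\otimes L^{\otimes n}$. Define $T_n\to T_{n+1}$ by tensoring
$$R[P]\xrightarrow{\Delta}R[P]\otimes R[P]\xrightarrow{1\otimes b}R[P]\otimes L$$
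with $L^{\otimes n}$. These maps factor as required. The tautological section $x\in\kappa[P](P)$ maps to $x\otimes\beta^{\otimes n}$ in $h_0(T_n)$.

Suppose that $\operatorname{colim}h(T_n)=0$. Then $P$ is covered by objects $U$ such that, for some $n$ depending on $U$,
$$x|_U\otimes(\beta|_U)^{\otimes n}=0\quad\text{in}\quad \kappa[P](U)\otimes_\kappa h_0(L)(U)^{\otimes n}.$$
This is a tensor product of vector spaces, so $x|_U=0$ or $\beta|_U=0$. In the first case the counit gives $1=0$ over $U$, so $U$ is initial and again $\beta|_U=0$. Thus $\beta=0$, a contradiction. ∎

Say that a tensor functor $F$ *fixes $\kappa$* if there is an isomorphism of monoids $F\underline\kappa\cong\underline\kappa$ that takes $F(\lambda)$ to $\lambda$ for each scalar $\lambda\in\kappa$, viewed as a map $1\to\underline\kappa$. An $R$-linear functor fixes every $\kappa$.

**Proposition 4.2.** *Let $F:D(E,R)\to D(E',R)$ be a tensor functor that fixes $\kappa$ and preserves ghosts. Put $\phi_F(P)=\mathrm{Gr}\,h(FR[P])$.*

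1. *We have $h(FR[P])=\kappa[\phi_FP]$, and $\phi_F:E\to E'$ is an inverse image functor.*
2. *For modules $N$ over the monoid $\underline\kappa$ in $D(E,R)$, there is a natural isomorphism $\phi_F(\pi_0N)\cong\pi_0FN$. For free modules it gives a $\kappa$-linear isomorphism $\phi_Fh_0\cong h_0F$ of lax monoidal functors.*
3. *If $F'$ is a second such functor, composable with $F$, then $\phi_{F'F}\cong\phi_{F'}\phi_F$. If $F\cong\psi_R$ monoidally, then $\phi_F\cong\psi$.*

*Proof.* Write $\phi=\phi_F$.

(1) Consider maps $L\xrightarrow uM\xrightarrow vN$ with $vu=0$. The sequence $hL\to hM\to hN$ is exact if and only if the composite
$$\mathrm{fib}(v)\to M\to\mathrm{cone}(u)$$
is a ghost. So if $h$ makes such a sequence exact, then so does $hF$. Taking $L=0$ or $N=0$ covers monomorphisms and epimorphisms.

The map $\partial$ of the coalgebra $R[P]$ becomes a monomorphism under $h$, by Lemma 3.1(b). It therefore does so under $hF$. The same lemma gives $h(FR[P])=\kappa[\phi P]$.

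Since $hF$ is monoidal and preserves coproducts, Lemma 3.1(a) shows that $\phi$ preserves finite products and all coproducts. By the first paragraph, $\phi$ also preserves epimorphisms.

Let $I$ be the equalizer of $u,v:P\to Q$. The complex
$$0\to R[I]\to R[P]\xrightarrow{(1,u)-(1,v)}R[P\times Q]$$
becomes exact under $h$, as one checks for sets. So it becomes exact under $hF$. Hence $\kappa[\phi I]\to\kappa[\mathrm{Eq}(\phi u,\phi v)]$ is an isomorphism, and $\phi$ preserves equalizers.

A left exact functor between topoi that preserves coproducts and epimorphisms preserves generated equivalence relations and their quotients. So $\phi$ preserves all colimits and has a right adjoint $\phi_*$.

(2) The object $FN$ is a $\underline\kappa$-module. To a map $a:R[P]\to N$ associate
$$\hat a:\ \phi P\subset h_0(FR[P])\xrightarrow{h_0Fa}\pi_0(\underline\kappa\otimes FN)\to\pi_0FN.$$
This is additive in $a$ and natural in $P$. Sheafifying gives $\pi_0N\to\phi_*\pi_0FN$. Let
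$$\theta_N:\phi\pi_0N\to\pi_0FN$$
be the adjoint map. It is natural for module maps. Applying this to multiplication by scalars shows that it is $\kappa$-linear.

For $N=\underline\kappa\otimes M$ we obtain a natural map $\phi h_0M\to h_0FM$. Given $a:R[P]\to\underline\kappa\otimes M$ and $b:R[Q]\to\underline\kappa\otimes M'$, let $ab:R[P\times Q]\to\underline\kappa\otimes M\otimes M'$ be their product. Then $\widehat{ab}=\hat a\cdot\hat b$ on $\phi P\times\phi Q$, because $F$ is symmetric monoidal and respects the multiplication of $\underline\kappa$. Units are respected too, so the map is monoidal.

For $M=R[P]$, taking $a$ to be the unit map shows that $\phi h_0M\to h_0FM$ is the identity of $\kappa[\phi P]$. For $M=\Sigma^nR[P]$ with $n\neq0$, both sides vanish. Both sides are homological and preserve coproducts, so the map is an isomorphism for every $M$.

For a general module $N$, the diagram of modules
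$$\underline\kappa\otimes\underline\kappa\otimes N\rightrightarrows\underline\kappa\otimes N\to N$$
is a split coequalizer in $D(E,R)$. Both $\phi\pi_0$ and $\pi_0F$ preserve it. So $\theta_N$ is an isomorphism.

(3) Apply (2) for $F'$ to the coalgebra $FR[P]$. This gives a natural isomorphism of coalgebras $\kappa[\phi_{F'}\phi_FP]\cong\kappa[\phi_{F'F}P]$. Take grouplike elements. The last assertion follows from the definition of $\phi_F$. ∎

**Corollary 4.3.** *A tensor equivalence $F$ that fixes $\kappa$ preserves ghosts, and $\phi_F$ is an equivalence.*

*Proof.* The condition in Lemma 4.1 involves only tensor products, coproducts, cones and the object $\underline\kappa$. So $F$ and its inverse preserve ghosts. Apply Proposition 4.2(3). ∎

**Proof of Theorem B(1).** The $R$-linear case is Corollary 4.3. For $R=\mathbb S$ or $\mathbb Z$, we check that every tensor equivalence fixes $\overline{\mathbb Q}$.

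The map $1\to\underline{\mathbb Q}$ is the universal map to an object on which all nonzero integers act invertibly. So $F$ preserves it, together with the unique multiplication having this unit. The constant sheaf on $\overline{\mathbb Q}$ is a coproduct of copies of $\underline{\mathbb Q}$, indexed by a basis. Its multiplication and its scalars are given by column-finite rational matrices. These are preserved because $F$ is additive and preserves coproducts. ∎

## 5. Proof of Theorem A

A presheaf on $C/A$ is a sheaf exactly when its restrictions along the functors $C/U\to C/A$ defined by objects $a\in A(U)$ are sheaves. These restrictions commute with sheafification [J, §3]. Consequently restriction along $f:A\to B$ is an inverse image functor $f^*$, and $(f^*)_R$ is again given by restriction. Write $p^*$ or $p_A^*$ for restriction along $A\to *$.

**(a)⇒(b).** By the description above, a sheaf on $C/A$ amounts to a morphism from $A^{op}$ to the stack $U\mapsto\mathrm{Sh}(C/U)$. Idempotents split in this stack, so the category of such morphisms depends only on $A^\natural$. The functor $p^*$ corresponds to forming constant morphisms.

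**(b)⇒(a).** We include a proof of this form of Bunge's theorem. Identify $U\in C$ with its associated sheaf, and consider the stack
$$\mathcal E_A(U)=\mathrm{Sh}(C/A)/p^*U.$$
An object $a\in A(U)$ gives $y(a)\in\mathcal E_A(U)$, the sheaf associated to the representable presheaf of $(U,a)$. By the Yoneda lemma, $y:A\to\mathcal E_A$ induces isomorphisms on sheaves of morphisms. In particular, idempotents of $y(a)$ come locally from idempotents in $A$. So $A^\natural$ is the full substack of objects that are locally retracts of objects $y(a)$.

We claim that $X\in\mathcal E_A(U)$ lies in $A^\natural(U)$ if and only if it has the following property.

> Suppose given maps $V_i\to U$ in $C$ and maps $Y_i\to X|_{V_i}$ in $\mathcal E_A(V_i)$ such that the composites $Y_i\to X$ are jointly epimorphic. Then $U$ is covered by maps $W\to U$, each of which factors through some $V_i$ in such a way that $Y_i|_W\to X|_W$ has a section.

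If $X$ has this property, apply it to the family of all maps $y(a)\to X|_V$. This shows that $X\in A^\natural(U)$.

Conversely, let $X\in A^\natural(U)$. Locally there is a split epimorphism $r:y(a)\to X|_W$, which we view as an element of $X(W,a)$. After refining $W$, this element lifts to some $Y_i(W,a)$ and lies over a map $W\to V_i$ over $U$. Composing the lift with a section of $r$ gives the required section. This proves the claim.

The property refers only to $\mathrm{Sh}(C/A)$ and $p^*$. So an equivalence as in (b) induces an equivalence $\mathcal E_A\simeq\mathcal E_B$ that restricts to $A^\natural\simeq B^\natural$.

**(b)⇒(c) and (b)⇒(d).** The categories in question depend only on the topoi, functorially.

**(c)⇒(b).** An object $X$ is $0$-truncated exactly when $X\to X^{S^1}$ is an equivalence. This says that $[T,X]\to[T\times S^1,X]$ is bijective for all $T$. An equivalence as in (c) preserves products and the constant object $S^1$. So it restricts to the $0$-truncated objects, which form the sheaf topoi.

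**(d)⇒(b).** An equivalence $F$ as in (d) is $R$-linear. By Corollary 4.3, $\phi_F$ is an equivalence. By Proposition 4.2(3), $\phi_Fp_B^*\cong p_A^*$.

**The last assertion.** If $f^\natural$ is an equivalence, so is $f^*$, by the proof of (a)⇒(b). Hence so is $(f^*)_R$.

Conversely, suppose that $(f^*)_R$ is an equivalence. Then so is $f^*$, by Corollary 4.3 and Proposition 4.2(3). Its inverse is its left adjoint, which sends $y(a)$ to $y(fa)$. So the equivalence constructed in (b)⇒(a) is $f^\natural$. ∎

## 6. Proof of Theorem B(2)

Let $F'$ be an inverse of $F$. By Corollary 4.3, Proposition 4.2 applies to $F$ and $F'$ for every choice of $\kappa$.

**Step 1: $F$ is t-exact.** Let $N$ lie in the heart. We first show that $\pi_nFN=0$ for $n>0$.

If $k$ is an algebraically closed field, take $\kappa=k$. Then $N$ is a $\underline\kappa$-module, and the claim follows from Proposition 4.2(2) applied to shifts of $N$.

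Let $k=\mathbb Z$. The rationalization $N_{\mathbb Q}$ is a summand of $N\otimes_{\mathbb Z}\overline{\mathbb Q}$, which lies in degree $0$. The cone $N/p$ of multiplication by $p$ is a summand of $N\otimes^L_{\mathbb Z}\overline{\mathbb F}_p$, which lies in degrees $0$ and $1$. The functor $F$ commutes with rationalization and with cones. So Proposition 4.2(2) gives, for $n>0$,
$$(\pi_nFN)\otimes\mathbb Q=0,\qquad \pi_{n+1}((FN)/p)=0\quad\text{for all primes }p.$$
The sheaf $\pi_{n+1}((FN)/p)$ surjects onto the $p$-torsion of $\pi_nFN$. So $\pi_nFN$ is both torsion and torsion-free, and it vanishes.

Now let $M$ satisfy $\pi_nM=0$ for $n>0$. Then $M=\operatorname{hocolim}_m\tau_{\ge-m}M$, and each term is a finite extension of nonpositive shifts of objects of the heart. So $\pi_nFM=0$ for $n>0$. The same holds for $F'$. One half of a t-structure determines the other, so $F$ is t-exact.

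Thus $F$ restricts to a $k$-linear symmetric monoidal equivalence of hearts. Take $\kappa=k$ in the field case and $\kappa=\overline{\mathbb Q}$ otherwise. Put $\phi=\phi_F$, $\phi'=\phi_{F'}$ and
$$K_P=F(k[P])=\pi_0FR[P].$$
Then $\kappa\otimes_kK_P=\kappa[\phi P]$ as coalgebras.

**Step 2: $K_P=k[\phi P]$.** Only $k=\mathbb Z$ needs proof. Write $\Lambda=\overline{\mathbb Z}$. The functors $F$ and $F'$ induce inverse tensor equivalences on sheaves of $\Lambda$-modules. The sheaf $K_P$ is torsion-free because $\mathbb Z[P]$ is. So Lemma 3.1(c) gives a monomorphism of coalgebras
$$\iota_P:\Lambda[\phi P]\to\Lambda\otimes K_P=F(\Lambda[P]),$$
which is rationally an isomorphism. Define $\iota'$ in the same way for $F'$. The composite
$$\Lambda[\phi'\phi P]\xrightarrow{\iota'_{\phi P}}F'(\Lambda[\phi P])\xrightarrow{F'\iota_P}F'F(\Lambda[P])\cong\Lambda[P]$$
is a coalgebra map and a rational isomorphism. By Lemma 3.1(a), applied over $\Lambda$ and then over $\overline{\mathbb Q}$, it is induced by an isomorphism $\phi'\phi P\to P$. So $F'\iota_P$ is an epimorphism, and $\iota_P$ is an isomorphism.

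It remains to descend from $\Lambda$ to $\mathbb Z$. The group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on $\Lambda\otimes K_P$, and hence on its sheaf $\phi P$ of grouplike elements. For a maximal ideal $\mathfrak p\subset\Lambda$, the map
$$\phi P\to(\Lambda/\mathfrak p)[\phi P]=(\Lambda/\mathfrak p)\otimes K_P$$
is a monomorphism. So the inertia group of $\mathfrak p$ acts trivially on $\phi P$.

A section of $\phi P$ lies locally in $O_L\otimes K_P$ for some finite Galois extension $L/\mathbb Q$. By Minkowski's theorem, $\mathbb Q$ has no nontrivial extension unramified at all finite primes. So the inertia groups generate $\mathrm{Gal}(L/\mathbb Q)$, and the section is invariant. Since $K_P$ is flat, the invariants of $O_L\otimes K_P$ are $K_P$. Hence $\phi P\subset K_P$. The resulting map $\mathbb Z[\phi P]\to K_P$ is an isomorphism, because it becomes one after the faithfully flat extension to $\Lambda$.

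**Step 3: the isomorphism on hearts.** Let $N$ lie in the heart. A section of $N$ over $P$ is a map $k[P]\to N$. Applying $F$ gives a map $k[\phi P]\to FN$. As in Proposition 4.2(2), this defines a monoidal natural transformation $\phi N\to FN$, which is invertible for $N=k[P]$. Both functors preserve colimits in the heart, so it is invertible for all $N$.

For uniqueness, let $\phi$ and $\psi$ be inverse image functors. A monoidal isomorphism between them on $k$-modules is determined by the coalgebra isomorphisms $k[\phi P]\cong k[\psi P]$. By Lemma 3.1(a), it comes from a unique isomorphism $\phi\cong\psi$. ∎

## 7. The coherent classification

In this section coalgebras are $E_\infty$-coalgebras, and $k$ is $\mathbb Z$ or an algebraically closed field.

Call a coalgebra $K$ in $\mathcal D(E,R)$ *split* if it is connective and $k\otimes_RK\simeq k[P]$ as coalgebras for some $P\in E$. The objects $k[P]$ span a full symmetric monoidal subcategory of $\mathcal D(E,k)$ that is an ordinary category. So the identification with $k[P]$ can be checked on ordinary coalgebras, and the space of coalgebra maps $k[Q]\to k[P]$ is the set $\mathrm{Hom}(Q,P)$.

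**Proposition 7.1.** *Suppose that $R$ is truncated or that Postnikov towers converge in $\mathcal D(E,R)$. Then $P\mapsto R[P]$ is an equivalence from $E$ to the $\infty$-category of split coalgebras.*

*Proof.* Let $K$ be split with $k\otimes_RK=k[P]$, and put $T=R[Q]$. It suffices to show that
$$\mathrm{Map}_{\mathrm{coalg}}(T,K)\to\mathrm{Hom}(Q,P)\tag{2}$$
is an equivalence. This gives full faithfulness. It also lifts $\mathrm{id}_P$ to a map $R[P]\to K$ whose cofibre is connective and killed by $k\otimes_R-$, hence zero.

Coalgebras in a symmetric monoidal $\infty$-category $\mathcal V$ are certain sections of $(\mathcal V^{op})^\otimes\to\mathrm{Fin}_*$. The end formula for natural transformations [GHN, Proposition 5.1] therefore gives
$$\mathrm{Map}_{\mathrm{coalg}}(T,K)\simeq\lim_{\alpha:\langle m\rangle\to\langle n\rangle}\ \prod_{j=1}^n\mathrm{Map}_{\mathcal V}\big(T,K^{\otimes\alpha^{-1}(j)}\big).\tag{3}$$
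The limit is over the twisted arrow category of $\mathrm{Fin}_*$. The formula is natural in $K$ and for symmetric monoidal functors.

*Step 1: if $R$ is truncated, each fibre of (2) is empty or contractible.* Let $x,y:T\to K$ induce the same map $s:Q\to P$. Products of coalgebras are tensor products, so we can form the cosimplicial coalgebra
$$X^\bullet=T\times_{K\times K}K^{\Delta^1_\bullet},\qquad X^n=T\otimes K^{\otimes n},$$
using $(x,y):T\to K\times K$. It maps to the constant cosimplicial object $T$.

We claim that $\mathrm{Tot}\,(X^\bullet)^{\otimes m}\to T^{\otimes m}$ is an equivalence for every $m\geq0$. The Postnikov tower of $R$ gives a finite filtration of the underlying cosimplicial map. Its layers are shifts of
$$\pi_iR\otimes_kk[Q^m\times(P^m)^\bullet]\to\pi_iR\otimes_kk[Q^m].$$
These are cosimplicial objects of the heart. The homotopy sheaves of their totalizations are the cohomology sheaves of the associated cochain complexes.

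Before sheafification, the complex on the left is a direct sum, indexed by sections of $Q^m$, of cobar complexes $\pi_iR\otimes_kk[S^\bullet]$ of pointed sets $(S,s_0)$. The outer cofaces insert $s_0$, and the inner cofaces repeat an entry. The differential from degree zero vanishes. In positive degrees,
$$(a_1,\dots,a_n)\mapsto\delta_{a_1,s_0}\,(a_2,\dots,a_n)$$
is a contracting homotopy. This proves the claim.

By (3) and interchange of limits,
$$\mathrm{Tot}\,\mathrm{Map}_{\mathrm{coalg}}(T,X^\bullet)\to\mathrm{Map}_{\mathrm{coalg}}(T,T)$$
is an equivalence. Its fibre over $\mathrm{id}_T$ is the space of paths from $x$ to $y$. That space is therefore contractible.

*Step 2: lifting along the Postnikov tower.* For an $E_\infty$-$R$-algebra $R'$, let $\mathcal M(R')$ be the space of $R'$-coalgebra maps $R'[Q]\to R'\otimes_RK$. By (3), it is a limit of products of spaces $\mathrm{Map}_R(T,R'\otimes_RK^{\otimes m})$. So $\mathcal M$ preserves pullbacks.

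Put $R_n=\tau_{\le n}R$. Each $R_n\to R_{n-1}$ is a square-zero extension [HA, Corollary 7.4.1.28]. Thus
$$R_n\simeq R_{n-1}\times_{R'}k,\qquad R'=k\oplus\Sigma^{n+1}\pi_nR,$$
where $k\to R'$ is the canonical section. By Step 1 over $R'$, the fibres of $\mathcal M(R')\to\mathcal M(k)$ are empty or contractible. This map has a section, so it is an equivalence. Hence $\mathcal M(k)\to\mathcal M(R')$ is an equivalence, and so is its pullback $\mathcal M(R_n)\to\mathcal M(R_{n-1})$. This proves (2) for truncated $R$.

In general, $R_n\otimes_RK^{\otimes m}$ is $n$-truncated, since it is filtered by the objects $\Sigma^i\pi_iR\otimes_kk[P^m]$ with $i\le n$. It is therefore $\tau_{\le n}(K^{\otimes m})$. If Postnikov towers converge, (3) gives $\mathcal M(R)=\lim_n\mathcal M(R_n)=\mathcal M(k)$. ∎

**Proof of Theorem C.** Choose a small full generating subcategory $E_0\subset E$ closed under finite limits, with its induced topology. Put $\mathcal V=\mathcal D(E',R)$. Then $\hat E$ is a left exact localization of the presheaf $\infty$-category $\mathcal P(E_0)$. Writing $L$ for "colimit-preserving", we have
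$$\mathrm{Fun}^\otimes_R(\mathcal D(E,R),\mathcal V)\simeq\mathrm{Fun}^{L,\otimes}(\hat E,\mathcal V)\hookrightarrow\mathrm{Fun}^\otimes(E_0,\mathcal V)\hookrightarrow\mathrm{Fun}(E_0,\mathrm{Coalg}(\mathcal V)).$$
The first arrow is extension of scalars. The second is fully faithful by the universal properties of localization and Day convolution [HA, §4.8.1]. The third is fully faithful because symmetric monoidal functors out of a cartesian monoidal category are the product-preserving functors to coalgebras, by the dual of [HA, Theorem 2.4.3.18].

The composite sends $\phi_R$ to $P\mapsto R[\phi P]$. Restriction of inverse image functors to $E_0$ is fully faithful, and so is $R[-]$ by Proposition 7.1. Hence $\phi\mapsto\phi_R$ is fully faithful. We also obtain a criterion:

> A functor $F$ lies in the essential image if $FR[P]$ is split for all $P\in E_0$ and the functor $P\mapsto\mathrm{Gr}(k\otimes_RFR[P])$ on $E_0$ extends to an inverse image functor.

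If $F$ is an equivalence, Theorem B(2) shows that $FR[P]$ is connective and that $k\otimes_RFR[P]=F(k[P])=k[\phi P]$. So the criterion applies.

Now let $R=\kappa$ be an algebraically closed field. Every $\phi_R$ is t-exact. Conversely, a t-exact $F$ preserves ghosts, so the criterion applies by Proposition 4.2(1).

Finally, let $E$ be locally decidable and let $F$ be arbitrary. Decidable objects are closed under finite products, subobjects and coproducts, so we may choose $E_0$ to consist of them. For decidable $P$, formula (1) defines a left inverse of $\partial$ in $D(E,\kappa)$. This left inverse survives the application of $hF$. By Lemma 3.1(b), $F\kappa[P]=\kappa[\phi P]$ for a functor $\phi$ on decidable objects. It preserves finite products and coproducts.

Let $u,v:P\to Q$ be maps of decidable objects. Write $Q\times Q=Q\sqcup Q'$, with $Q$ the diagonal, and let $P=I\sqcup I'$ be the inverse image decomposition. The functor $\phi$ preserves both decompositions. So $\phi I$ is the equalizer of $\phi u$ and $\phi v$, and $\phi$ is left exact.

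The functor $F$ preserves connective objects, since it does so on the generators $\kappa[P]$ with $P\in E_0$. For a cover $\{P_i\to P\}$ in $E_0$, the fibre of $\bigoplus\kappa[P_i]\to\kappa[P]$ is connective. Applying $F$ shows that $\{\phi P_i\to\phi P\}$ is jointly epimorphic. A left exact, cover-preserving functor on $E_0$ extends to an inverse image functor. So the criterion applies once more. ∎

**Proof of Corollary D.** Apply Theorem C with target $\mathrm{Sh}(C/G)$ and with sources $\mathrm{Sh}(C/H)$ and $\mathrm{Sh}(C)$. Taking fibres over $p_G^*$ identifies the space in question with the groupoid of equivalences of topoi $\mathrm{Sh}(C/G)\to\mathrm{Sh}(C/H)$ over $\mathrm{Sh}(C)$. By Diaconescu's theorem for groupoids (see [Bu]), the geometric morphisms over $\mathrm{Sh}(C)$ are the $H$-torsors on $C/G$. These are the maps of stacks $G^\natural\to H^\natural$. ∎

## 8. The role of the hypotheses

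1. **The tensor product is needed.** Let $C$ be a point, $A=(\bullet\to\bullet\leftarrow\bullet)$ and $B=A^{op}$. Both stable theories are equivalent to that of bicartesian squares of $R$-modules. But $A$ and $B$ are inequivalent idempotent-complete categories. For an example with groupoids, take $\mathbb Z/4$ and $(\mathbb Z/2)^2$ with $R=\mathbb C$.

2. **Theorem A does not extend as stated to higher stacks.** The space $K(\mathbb Z/2,2)$ and the point have equivalent symmetric monoidal $\infty$-categories of rational local systems.

3. **Theorems B(2) and C need a condition on $k$.** Take $R=\mathbb R$ and let $E$ be the topos of $\mathbb Z/2$-sets. Twist the monoidal structure of the identity functor by $-1$ on $\mathrm{sgn}\otimes\mathrm{sgn}$. The resulting tensor equivalence takes the coalgebra $\mathbb R[\mathbb Z/2]$ to the dual of the $\mathbb R$-algebra $\mathbb C$, which has no grouplike elements. In particular, Aoki's theorem, which holds for locales over every field, does not extend to locally decidable topoi over every field.

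4. **Non-invertible tensor functors need not be geometric.** Let $E$ be the topos of simplicial sets. Geometric realization $\mathrm{Fun}(\Delta^{op},\mathrm{Mod}_R)\to\mathrm{Mod}_R$ is symmetric monoidal and preserves colimits, but it is not t-exact.

I do not know whether Postnikov convergence is necessary in Theorem C for $R=\mathbb S$. Theorems A and B do not use it.
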